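\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\items}{\mathcal{M}}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\begin{document}

\title{Exact trade-offs between proportional and maximin shares\\ for three agents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the allocation of indivisible items to three agents with additive valuations. Feige and Norkin showed that a designated agent can get her \emph{proportional share} (PS) while the other two get their \emph{maximin shares} (MMS) up to a factor of $\frac{11}{12}$ for goods and $\frac{19}{18}$ for chores. We give each agent a ratio of her own and determine exactly which triples of ratios can be guaranteed, for goods and for chores. In particular, if one agent must get her full PS and another her full MMS, the optimal ratio for the third is $\frac{9}{10}$ for goods and $\frac{15}{14}$ for chores. This answers a question of Feige and Norkin. We also show that any two designated agents can get their full MMS while the third gets a ratio of $\frac{15}{16}$ for goods and $\frac{19}{18}$ for chores. The previous bounds were $\frac{9}{10}$ and $\frac98$. None of the proofs uses a computer.
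\end{abstract}

\section{Introduction}

Three agents with additive valuations are to divide a set of indivisible items, without payments. The items are either all \emph{goods} or all \emph{chores}. Two standard benchmarks for an agent are her \emph{proportional share} (PS), which is one third of her value for everything, and her \emph{maximin share} (MMS), which is what she can secure by forming three bundles and receiving the worst. Neither can always be given to all agents at once~\cite{KPW18}.

Feige and Norkin~\cite{FN22} proved that one agent, named in advance, can receive her full PS while each of the others receives $\frac{11}{12}$ of her MMS. For chores their ratio is $\frac{19}{18}$. Recently, Li, Zhang and He~\cite{LZH26} settled the case in which all three agents are measured against the MMS with one common ratio: the optimum is $\frac{39}{40}$ for goods and $\frac{44}{43}$ for chores. These results do not say how far the guarantee of one agent can be traded for that of another. A special case was left open in~\cite{FN22}: what can the third agent be promised if one agent gets her full PS and another gets her full MMS?

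Our main results, Theorems~\ref{thm:goods} and~\ref{thm:chores}, determine the whole trade-off in the setting of~\cite{FN22}. Call the agents $U$, $R$ and $C$, measure $U$ against her PS and the others against their MMS, and let $(\rho_U,\rho_R,\rho_C)$ be the three ratios. Up to exchanging $R$ and $C$, the guarantees that always hold and cannot be strengthened are exactly the following:
\[
\begin{array}{lllll}
\text{goods:} & (1,\frac{11}{12},\frac{11}{12}), & (1,1,\frac{9}{10}), & (\frac{9}{10},1,1); & \\[4pt]
\text{chores:} & (1,\frac{19}{18},\frac{19}{18}), & (1,1,\frac{15}{14}), & (\frac{15}{14},1,1), & (\frac{27}{26},1,\frac{17}{16}).
\end{array}
\]
The first two guarantees for goods and the first for chores were obtained in~\cite{FN22} by solving mixed integer programs. The other four are new, as is the fact that the lists are complete.

We then measure all three agents against the MMS, and require that two agents named in advance get their full shares. We show that the third can be guaranteed a ratio of $\frac{15}{16}$ for goods and $\frac{19}{18}$ for chores. One might hope that the ratios $\frac{39}{40}$ and $\frac{44}{43}$ survive this requirement. They do not: our examples rule out anything better than $\frac{30}{31}$ and $\frac{39}{38}$. For this second problem we do not determine the optimal constants.

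All proofs can be checked by hand. They rest on one observation. If no satisfactory allocation exists, then certain intersections of bundles from two MMS partitions must differ in value by a definite amount. Adding up these differences shows that the share of an agent is large compared with the loss that she is allowed.

\subsection{Related Work}

The MMS is due to Budish~\cite{B11}. Kurokawa, Procaccia and Wang~\cite{KPW18} found instances without an MMS allocation, and Feige, Sapir and Tauber~\cite{FST21} found three-agent instances with ratios $\frac{39}{40}$ for goods and $\frac{44}{43}$ for chores. The common ratio known to be achievable for three agents and goods rose through $\frac78$~\cite{AMNS17}, $\frac89$~\cite{GM19}, $\frac{11}{12}$~\cite{FN22} and $\frac{24}{25}$~\cite{Z26} to $\frac{39}{40}$~\cite{LZH26}. The last three proofs are computer assisted. In~\cite{LZH26} some agent gets her full MMS, but which one depends on the instance. When two agents get their full MMS, the best earlier ratios that we know of for the third are $\frac{9}{10}$ for goods~\cite{FN22} and $\frac98$ for chores~\cite{QWZZ26}.

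We borrow several ideas. Allocating intersections of MMS bundles comes from~\cite{AMNS17,FN22}. Lemma~\ref{lem:agree} is the agreement lemma of~\cite{LZH26}, stated for unequal ratios, and its first step goes back to~\cite{AMNS17}. Passing information between partitions through a common observer, and averaging over covers by rejected sets, also appear in~\cite{LZH26}. Counting the overlaps of three preferred bundles, as we do in Section~\ref{sec:atomicproof}, is used in~\cite{Z26}. The origins of our examples are noted where they appear. No proof below relies on an earlier theorem.

\subsection{Definitions, Notation and Preliminaries}

Let $\items$ be a finite set of items. For goods, each agent has a nonnegative additive valuation $v$. Her PS is $v(\items)/3$. Her MMS is the maximum of $\min_j v(B_j)$ over partitions $(B_1,B_2,B_3)$ of $\items$. For chores, she has a nonnegative additive cost function. Her PS is a third of the total cost, and her MMS (the minimax share of~\cite{FN22}) is the minimum over partitions of the largest cost of a bundle. In both cases an optimal partition is an \emph{MMS partition}. An allocation is a partition of $\items$ with one bundle, possibly empty, for each agent.

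Ratios lie in $(0,1]$ for goods and in $[1,\infty)$ for chores. An agent with ratio $\rho$ \emph{accepts} a set of goods if its value is at least $\rho$ times her share, and a set of chores if its cost is at most $\rho$ times her share. Otherwise she \emph{rejects} it.

\begin{definition}
Let the share of $U$ be her PS, and let the shares of $R$ and $C$ be their MMS. A triple $(\rho_U,\rho_R,\rho_C)$ is \emph{PMM-feasible} if every instance has an allocation in which all agents accept their bundles. It is \emph{MMM-feasible} if this holds when all three shares are the MMS.
\end{definition}

Thus the guarantees called $\rho$-$P^+MM$ and $\rho$-$P^+M^+M$ in~\cite{FN22} are the PMM triples $(1,\rho,\rho)$ and $(1,1,\rho)$.

\section{Allocation Algorithms}
\label{sec:algorithms}

We use two search procedures of~\cite{FN22}, with a separate target for each agent. Each examines a bounded number of allocations, so it runs in linear time once the MMS partitions are given. The results of this section are proved in Section~\ref{sec:analysis}.

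\subsection{Coarse atomic exhaustive search}

Intersecting an MMS partition of $R$ with one of $C$ gives nine sets, some possibly empty. \emph{Coarse atomic exhaustive search} goes through the $3^9$ ways of handing out these sets and looks for one that all agents accept.

\begin{theorem}
\label{thm:goods}
For goods, $(\rho_U,\rho_R,\rho_C)$ is PMM-feasible if and only if
\[
\min\{\rho_U,\rho_R,\rho_C\}\le\tfrac{9}{10}\qquad\text{or}\qquad\max\{\rho_R,\rho_C\}\le\tfrac{11}{12}.
\]
For every such triple, coarse atomic exhaustive search succeeds.
\end{theorem}

A single instance accounts for all infeasible triples.

\begin{proposition}
\label{pro:goods}
There is an instance of goods with integer values in which the PS of $U$ is $10$, the MMS of $R$ is $12$, the MMS of $C$ is $10$, and no allocation gives all agents their full shares.
\end{proposition}

Indeed, if the condition of Theorem~\ref{thm:goods} fails, then all ratios exceed $\frac{9}{10}$, and by symmetry we may take $\rho_R>\frac{11}{12}$. By integrality, each agent in this instance then accepts nothing below her full share. In particular, the optimal $\rho$ for $\rho$-$P^+M^+M$ allocations is $\frac{9}{10}$.

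\subsection{Chores}

For chores there is one more kind of guarantee, in which the loss is divided between the proportional agent and one other agent.

\begin{theorem}
\label{thm:chores}
For chores, $(\rho_U,\rho_R,\rho_C)$ is PMM-feasible if and only if at least one of the following holds:
\begin{enumerate}
\item $\max\{\rho_U,\rho_R,\rho_C\}\ge\frac{15}{14}$;
\item $\min\{\rho_R,\rho_C\}\ge\frac{19}{18}$;
\item $\max\{\rho_R,\rho_C\}\ge\frac{17}{16}$ and $\rho_U\ge\frac{27}{26}$.
\end{enumerate}
For every such triple, coarse atomic exhaustive search succeeds.
\end{theorem}

\begin{proposition}
\label{pro:chores}
There are two instances of chores with integer costs in which every allocation costs some agent more than her share. The PS of $U$, the MMS of $R$ and the MMS of $C$ are $(14,18,16)$ in the first instance and $(26,18,14)$ in the second.
\end{proposition}

If the three conditions fail, then all ratios are below $\frac{15}{14}$, we may take $\rho_R<\frac{19}{18}$, and either $\rho_C<\frac{17}{16}$ or $\rho_U<\frac{27}{26}$. The first instance excludes the former case and the second excludes the latter.

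\subsection{Atomic exhaustive search}

\emph{Atomic exhaustive search} also uses an MMS partition of $U$. It goes through all ways of handing out the $27$ intersections of the three partitions.

\begin{theorem}
\label{thm:MMM}
The triple $(\frac{15}{16},1,1)$ is MMM-feasible for goods, and $(\frac{19}{18},1,1)$ is MMM-feasible for chores. In both cases atomic exhaustive search succeeds.
\end{theorem}

\begin{proposition}
\label{pro:MMM}
The triple $(1,\rho,1)$ is not MMM-feasible for goods if $\rho>\frac{30}{31}$, and is not MMM-feasible for chores if $\rho<\frac{39}{38}$.
\end{proposition}

MMM-feasibility is symmetric in the agents, so these two statements bound the same constants. Closing the gaps between them remains open.

\section{Analysis of the allocation algorithms}
\label{sec:analysis}

\subsection{Terminology and conventions}

To prove the positive results, we fix an instance and a triple of ratios for which the search fails, and deduce bounds on the ratios. An \emph{owner} is an agent whose MMS partition is used. The owners are $R$ and $C$ in the coarse search, and all three agents in the atomic search. We treat the $9$ or $27$ intersections, including the empty ones, as indivisible items called \emph{atoms}. All sets below are unions of atoms.

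In this subsection and the next, we treat goods and chores together by regarding costs as negative values. An agent with share $s$ then accepts $S$ if and only if $v(S)\ge\rho s$. In particular she accepts every set of value at least $s$. For each owner, we lower the values of atoms until each of her three bundles is worth exactly $s$, keeping the values of goods nonnegative. The search still fails, and now $v(\items)=3s$ for every agent.

The two agents other than an owner $P$ are the \emph{observers} of $P$.

\begin{lemma}
\label{lem:agree}
The bundles of an owner $P$ can be named $P_0,P_1,P_2$ so that both observers accept $P_0$ and reject $P_1$ and $P_2$. Moreover, whenever $P_0\cup P_1$ or $P_0\cup P_2$ is split in two, one part is accepted by both observers and the other is rejected by both.
\end{lemma}

\begin{proof}
Each observer accepts at least one of the three bundles. If they accepted different ones, $P$ could take the third and the search would succeed. So they accept just one bundle, the same for both, and we call it $P_0$. An observer values $P_2$ below $s$, so she values $P_0\cup P_1$ above $2s$ and accepts at least one part of any split of it. The observers cannot accept different parts, since $P$ could then take $P_2$. The same argument applies to $P_0\cup P_2$.
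\end{proof}

A \emph{$P$-set} is a subset of $P_0\cup P_1$ or of $P_0\cup P_2$. It is \emph{winning} if the observers of $P$ accept it and \emph{losing} otherwise. If a set is a $P$-set and a $Q$-set for two different owners, then the third agent observes both. So the two labels coincide, and all three agents agree on that set.

By Lemma~\ref{lem:agree}, every agent rejects some set. We scale her valuation so that the best set she rejects has value $s-1$, and write $T=|s|$, with her name as a subscript when needed. Since this set is rejected,
\begin{equation}
\label{eq:ratio}
\rho>1-\frac1T\quad\text{for goods},\qquad\qquad \rho<1+\frac1T\quad\text{for chores}.
\end{equation}
Our task is therefore to bound the numbers $T$ from below.

Fix an observer of $P$. Put $\alpha_j=s-v(P_j)\ge1$ for $j=1,2$, and $\alpha=\alpha_1+\alpha_2$. Then $v(P_0)=s+\alpha$ and $v(\items\setminus P_j)=2s+\alpha_j$. Lemma~\ref{lem:agree} gives two rules, which we use throughout.
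\begin{description}
\item[Gap rule.] A losing $P$-set is worth at most $s-1$. A winning $P$-set disjoint from $P_j$ is worth at least $s+1+\alpha_j\ge s+2$. So, among all the sets that an agent observes, each winning set is better than each losing set by at least $3$.
\item[Small set rule.] Suppose that an observer of $P$ has $|v(A)|<3$. If $S\cup A$ is a $P$-set and $S$ is disjoint from $A$, then $S$ and $S\cup A$ have the same label.
\end{description}

\subsection{Comparing two partitions}

Let $Z$ be an owner who observes $P$. The \emph{table of $Z$ against $P$} is
\[
\mat{p_1&x_1&y_1\\p_2&x_2&y_2\\p_3&x_3&y_3}.
\]
Its rows are the bundles of $Z$ in any order, its columns are $P_0,P_1,P_2$, and its \emph{cells} are their intersections. A letter denotes both a cell and its value to the agent under discussion. Two cells are \emph{opposite} if they share neither a row nor a column.

\begin{lemma}
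\label{lem:compare}
Opposite cells have different values to $Z$. The better one exceeds the worse one by at least
\begin{itemize}
\item $1+\alpha\ge3$, if the better one is in $P_0$;
\item $1$, if the worse one is in $P_0$;
\item $1+\alpha_j\ge2$, if neither is in $P_0$ and the worse one is in $P_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(k,l,m)$ be an ordering of the rows. The $P$-sets $S=p_m\cup x_m\cup x_l$ and $S'=p_l\cup y_l\cup y_m$ partition two rows, so their values are $s+t$ and $s-t$ for some $t$. Comparing them with row $m$, with $P_1$ and with $P_2$ gives
\[
x_l-y_m=t,\qquad p_m-x_k=t+\alpha_1,\qquad y_k-p_l=t-\alpha_2 .
\]
One of $S,S'$ is worth at least $s$ and is therefore winning. By the gap rule, $t\ge1+\alpha_2$ or $t\le-1-\alpha_1$. Either way the lemma holds for these three pairs. The six orderings cover all $18$ opposite pairs.
\end{proof}

The four cells opposite to a given cell form two \emph{diagonal pairs}, each consisting of two opposite cells. If the given cell has value $\mu$ and lies in $P_j$, then these four cells have total value
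\begin{equation}
\label{eq:block}
2s-v(P_j)+\mu .
\end{equation}

We give special names to the intersections of the partitions of $R$ and $C$:
\[
\mat{a&b&c\\d&e&f\\g&h&i}.
\]
Here the rows are $R_0,R_1,R_2$ and the columns are $C_0,C_1,C_2$. We write $abg$ for $a\cup b\cup g$, and so on. The $R$-sets are those that miss one of the last two rows. The $C$-sets are those that miss one of the last two columns.

\begin{lemma}
\label{lem:orient}
After possibly exchanging the names $R$ and $C$, and the last two rows,
\[
def,\ ghi,\ beh,\ cfi,\ abg,\ acg\ \text{ are losing},\qquad
abc,\ adg,\ deh,\ dfi,\ bhi,\ chi\ \text{ are winning}.
\]
\end{lemma}

\begin{proof}
The $C$-sets $deh$ and $fgi$ partition two rows, so their values to $R$ add up to $2s$. By the gap rule exactly one of them is winning. Their complements in $C_0\cup C_1$ and $C_0\cup C_2$ are $abg$ and $acd$, so exactly one of these two is losing. Similarly, exactly one of $acg$ and $abd$ is losing. The two losing sets have in common $a$ and one of $b,c,d,g$. By the stated symmetries we may assume that it is $g$. Thus $abg$ and $acg$ are losing. Both are $C$-sets and $R$-sets, and their complements in the relevant pairs of columns and rows are $deh,dfi,chi,bhi$. The remaining sets in the lists are whole rows and columns.
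\end{proof}

We adopt this naming in all the positive proofs. It is unaffected by exchanging the last two columns.

\subsection{A negative example for goods}

\begin{proof}[Proof of Proposition~\ref{pro:goods}]
Take nine items $a,\dots,i$, arranged as above, with
\[
v^R=\mat{0&6&6\\10&1&1\\4&4&4},\qquad
v^C=\mat{0&6&6\\7&1&1\\3&3&3},\qquad
v^U=3w,\qquad w=\mat{0&2&2\\3&0&0\\1&1&1}.
\]
(The first two valuations occur, up to rearrangement, in two separate examples of~\cite{FN22}.) Every row is worth $12$ to $R$, every column is worth $10$ to $C$, and the PS of $U$ is $10$.

Suppose that all agents get their full shares. Call $w$ the weight. The total weight is $10$, and $U$ needs weight at least $4$. A set of weight at most $2$ is worth at most $10$ to $R$ and at most $8$ to $C$. Hence $R$ and $C$ each get weight exactly $3$.

Apart from $a,e,f$, a set of weight $3$ consists of $d$, or one of $b,c$ with one of $g,h,i$, or all of $ghi$. These three options are worth $10,10,12$ to $R$ and $7,9,9$ to $C$. So $R$ needs all of $ghi$ or all of $ef$, while $C$ needs an item from each of these sets. This is impossible.
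\end{proof}

\subsection{Analysis for goods}

\begin{lemma}
\label{lem:goods}
Consider a least valuable cell in the table of $Z$ against $P$, and let $\mu$ be its value to $Z$. If it is in $P_0$, then $T_Z\ge10+3\mu$. Otherwise $T_Z\ge16$.
\end{lemma}

\begin{proof}
Suppose that the cell is in $P_0$. By~\eqref{eq:block}, the opposite cells have total value at most $T-2+\mu$. By Lemma~\ref{lem:compare}, each diagonal pair is worth at least $(\mu+1)+(\mu+3)$. Hence $T\ge10+3\mu$.

Now suppose that the cell is in $P_1$, say. The opposite cells have total value $T+\alpha_1+\mu$. Each diagonal pair has one cell in $P_0$ and one in $P_2$. If the former is the worse of the two, the pair is worth at least $(\mu+1+\alpha)+(\mu+2+\alpha)$. Otherwise it is worth at least $(\mu+1+\alpha_1)+(\mu+4+\alpha_1)$. Both amounts are at least $2\mu+5+2\alpha_1$, so $T\ge3\mu+10+3\alpha_1\ge3\mu+13$.

Finally, deleting the cell from its row leaves a $P$-set of value $T-\mu\le T$. This set is losing by the gap rule, so $\mu\ge1$.
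\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:goods}]
Necessity follows from Proposition~\ref{pro:goods}. For sufficiency, by~\eqref{eq:ratio} it is enough to show that failure implies $T_C\ge10$, $T_U\ge10$ and $T_R\ge12$. The first bound follows from Lemma~\ref{lem:goods}.

The set $ad$ is an $R$-set worth at most $T_C$ to $C$, so it is losing. The ten losing sets
\begin{equation}
\label{eq:ten}
ad,\ ad,\ abg,\ acg,\ beh,\ beh,\ cfi,\ cfi,\ def,\ ghi
\end{equation}
cover $a$ four times and every other cell three times. In the values of $U$, this gives $10(T_U-1)\ge9T_U+a$, that is,
\begin{equation}
\label{eq:U}
T_U\ge10+a .
\end{equation}

Now use the values of $R$, and suppose that $T_R<12$. By Lemma~\ref{lem:goods}, a least valuable cell lies in $adg$ and is worth less than $\frac23$. Comparing $adg$ with $ad$ gives $g\ge3$, and comparing $deh$ with $beh$ gives $d\ge3$. So this cell is $a$, and Lemma~\ref{lem:compare} gives $e,f\ge a+1$.

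The winning set $deh$ is worth $T_R+h-f$, so $h-f\ge2$. If $e<3$, then $dh$ is also winning by the small set rule, and so $h-f\ge e+2$. Whether or not $e<3$, we obtain $2e+(h-f)\ge a+5$. Symmetrically, $2f+(i-e)\ge a+5$. Adding, $e+f+h+i\ge2a+10$. By~\eqref{eq:block} the left side is at most $T_R-2+a$. Hence $T_R\ge12$, a contradiction.
\end{proof}

\subsection{Negative examples for chores}

\begin{proof}[Proof of Proposition~\ref{pro:chores}]
In both instances the cost function of $U$ is $3w$ for a weight matrix $w$, every row costs $R$ her share, and every column costs $C$ her share. We assume that nobody pays more than her share and derive a contradiction. The first instance has shares $(14,18,16)$ and
\[
w=\mat{0&2&2\\1&2&2\\3&1&1},\qquad
\mathrm{cost}^R=3w+\mat{0&3&3\\1&1&1\\3&0&0},\qquad
\mathrm{cost}^C=3w+\mat{0&1&1\\2&0&0\\2&0&0}.
\]
(The cost function of $R$ is from~\cite{FN22}.) Of the total weight $14$, agent $U$ can take at most $4$, and $R$ and $C$ at most $5$ each. So $R$ and $C$ take exactly $5$. The added matrix can then contribute at most $3$ for $R$ and at most $1$ for $C$.

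Thus $C$ takes neither $d$ nor $g$, and at most one of $b,c$. To reach weight $5$ she needs one of $h,i$ and at least one of $e,f$. If $R$ takes one of $b,c,g$, she can add only $a,h,i$, and weight $5$ forces her to take $ghi$. Otherwise her bundle lies in $adefhi$, and weight $5$ forces her to take all of $ef$ or all of $hi$. In every case the two bundles meet.

The second instance has shares $(26,18,14)$ and
\[
w=\mat{0&4&4\\3&3&3\\5&2&2},\qquad
\mathrm{cost}^R=\mat{0&9&9\\6&6&6\\10&4&4},\qquad
\mathrm{cost}^C=\mat{0&6&6\\5&5&5\\9&3&3}.
\]
Here $\mathrm{cost}^R\ge2w$ and $\mathrm{cost}^C\ge\frac32w$. Of the total weight $26$, agent $U$ can take at most $8$, and $R$ and $C$ at most $9$ each. So $R$ and $C$ take exactly $9$. Then $R$ cannot take $b$ or $c$, so she takes all of $def$ or all of $ghi$. Agent $C$ cannot take $g$, and takes at most one of $d,e,f$. To reach weight $9$ she needs one of $d,e,f$, one of $b,c$ and one of $h,i$. Again the two bundles meet.
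\end{proof}

\subsection{Analysis for chores}

For chores we let letters denote costs. Thus $P_j$ costs $T+\alpha_j$ for $j=1,2$, and $P_0$ costs $T-\alpha$. A losing set costs at least $T+1$, and a winning $P$-set disjoint from $P_j$ costs at most $T-1-\alpha_j$. In Lemma~\ref{lem:compare}, better means cheaper. Formula~\eqref{eq:block} holds for costs, with $T$ in place of $s$.

\begin{lemma}
\label{lem:chores}
Consider the table of $Z$ against $P$, with the costs of $Z$.
\begin{enumerate}
\item[(i)] Deleting any one cell from $P_1$ or from $P_2$ leaves a winning set.
\item[(ii)] If $T<18$, then a cheapest cell lies in $P_0$. The cheaper members of the two diagonal pairs opposite to it lie in the same bundle of $P$.
\item[(iii)] If $T<18$, name the cheapest cell $p_1$ and these two members $y_2,y_3$. Then
\[
T\ge14+3p_1+2|y_2-y_3|,\qquad x_1\ge3+2\alpha_1,\qquad p_2,p_3\ge x_1+1 .
\]
\end{enumerate}
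In particular, $T\ge14$ always holds, and $T<18$ implies $p_1<\frac43$.
\end{lemma}

\begin{proof}
(i) The $P$-set $p_k\cup y_k$ costs $T-x_k\le T$, so it is winning and $x_k\ge1+\alpha_1$. Hence $P_1\setminus x_k$ costs at most $T-1$ and is winning. The same holds for $P_2$. It follows from the gap rule that every cell outside $P_0$ costs at least $3$.

(ii) Suppose that a cheapest cell lies in $P_1$, say, and costs $\mu\ge3$. The opposite cells cost $T-\alpha_1+\mu$ in total. By Lemma~\ref{lem:compare}, a diagonal pair costs at least $(\mu+1)+(\mu+4)$ if its cheaper cell is in $P_0$, and at least $(\mu+2)+(\mu+3)$ otherwise. So $T\ge3\mu+11\ge20$, contrary to assumption.

We may therefore call the cheapest cell $p_1$, and~\eqref{eq:block} becomes
\begin{equation}
\label{eq:choreblock}
x_2+x_3+y_2+y_3=T+\alpha+p_1 .
\end{equation}
The cheaper members of $\{x_2,y_3\}$ and $\{x_3,y_2\}$ share a row or a column. Suppose that they share a row, say they are $x_3$ and $y_3$. Put $r=x_3-p_1\ge1+\alpha$ and $q=x_2-y_3\ge1+\alpha_1$. The $P$-set $p_1\cup p_3\cup x_2$ costs $T+q-r$. If it is losing, then $q\ge r+1\ge 2+\alpha$. If it is winning, then $r\ge q+1+\alpha_2\ge2+\alpha$. In both cases $2r+q\ge6+2\alpha$, since $\alpha\ge2$.

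The same bound holds for $r'=y_3-p_1$ and $q'=y_2-x_3$. The left side of~\eqref{eq:choreblock} equals $4p_1+(2r+q)+(2r'+q')$. Hence $T\ge12+3\alpha\ge18$, a contradiction.

(iii) Lemma~\ref{lem:compare} gives
\[
y_2,y_3\ge p_1+1+\alpha,\qquad x_2\ge y_3+1+\alpha_1,\qquad x_3\ge y_2+1+\alpha_1 .
\]
Substituting in~\eqref{eq:choreblock} yields $T\ge8+3\alpha+3p_1+2|y_2-y_3|$, which gives the first inequality. Again by~\eqref{eq:choreblock},
\begin{align*}
x_1&=T+\alpha_1-x_2-x_3=y_2+y_3-p_1-\alpha_2\ge3+2\alpha_1,\\
p_2&=T-x_2-y_2=x_3+y_3-p_1-\alpha\ge y_2+y_3+1-p_1-\alpha_2=x_1+1 .
\end{align*}
The bound on $p_3$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chores}]
Necessity follows from Proposition~\ref{pro:chores}. For sufficiency, by~\eqref{eq:ratio} it is enough to show that failure implies all of the following:
\[
T_U,T_R,T_C\ge14;\qquad \max\{T_R,T_C\}\ge18;\qquad \min\{T_R,T_C\}\ge16\ \text{ or }\ T_U\ge26 .
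\]
By Lemma~\ref{lem:chores}(i), any two cells from one of $def$, $ghi$, $beh$, $cfi$ form a winning set.

\medskip\noindent\emph{Step 1: all three numbers are at least $14$.}
For $R$ and $C$ this is Lemma~\ref{lem:chores}. For $U$, the gap rule gives $d,h,i\ge3$, since deleting any of these cells from its losing row leaves a winning set. Comparing $bhi$ with $beh$ gives $e\ge i+3$, and comparing $chi$ with $cfi$ gives $f\ge h+3$. As $ef$ is winning, $T_U-2\ge e+f\ge12$.

\medskip\noindent\emph{Step 2: $\max\{T_R,T_C\}\ge18$.}
Both $R$ and $C$ find $h$ cheaper than $f$ and $i$ cheaper than $e$. For $R$ this is because $deh$ and $dfi$ are winning, and for $C$ because $chi$ and $bhi$ are winning.

Suppose that $T_R<18$. A cheapest cell for $R$ lies in $adg$. It is not $g$, since $acg$ is losing and so $g$ costs her more than $b$. It is not $a$, by Lemma~\ref{lem:chores}(ii), since $h$ and $i$ lie in different bundles of $C$. So it is $d$, and it costs her less than $\frac43$.

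Suppose that $T_C<18$. A cheapest cell for $C$ lies in $abc$. Since $abg$ and $acg$ are losing, $b$ and $c$ cost her more than $d$. So it is $a$, and it costs her less than $\frac43$.

If both inequalities hold, start with the winning set $be$. By the small set rule for $R$-sets, $abe$ is winning. By the same rule for $C$-sets, $abde$ is winning. But its complement $gh$ in $C_0\cup C_1$ is also winning, a contradiction.

\medskip\noindent\emph{Step 3: if $T_R<18$, then $T_U\ge26$.}
The cheapest cell for $R$ is $d$, with diagonal pairs $\{b,i\}$ and $\{c,h\}$. By Lemma~\ref{lem:chores}(ii), after possibly exchanging the last two columns, $R$ finds $c$ cheaper than $h$. So the $C$-set $cgi$ is winning. By the small set rule, $cdgi$ and $cdf$ are winning.

Now use the costs of $U$. Recall that $d\ge3$ and $f\ge h+3$. Comparing $dfi$ and $cdf$ with $cfi$ gives $c,i\ge d+3\ge6$. Comparing $cdgi$ with $ghi$ gives $h\ge c+d+3\ge12$, so $f\ge15$. As $dfi$ is winning, $T_U-2\ge3+15+6=24$.

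\medskip\noindent\emph{Step 4: if $T_C<16$, then $T_U\ge26$.}
Apply Lemma~\ref{lem:chores}(iii) to the table of $C$ against $R$. Here $p_1=a$, $x_1=d$, and $y_2,y_3$ are $h,i$. In the costs of $C$ we get $|h-i|<1$ and $d\ge3+2\alpha_1$, where $def$ costs $T_C+\alpha_1$. If $C$ rejected both $eg$ and $fg$, comparison with her bundle $adg$ would give $e,f\ge d+1$. Then $T_C\ge3d+2-\alpha_1\ge16$, which is false. By symmetry, we may assume that $C$ accepts $eg$. She also accepts $cfh$, which costs her less than $T_C+1$.

We now use the failure of two allocations in which no agent receives a bundle of her own partition.
\begin{itemize}
\item Give $abc$ to $U$, $eg$ to $C$ and $dfhi$ to $R$. Then $R$ must reject $dfhi$, so $eg$ costs her at most $T_R-1$. Thus the $C$-set $eg$ is winning, and $abdh$ is losing.
\item Give $adg$ to $R$, $cfh$ to $C$ and $bei$ to $U$. Then $U$ must reject $bei$.
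\end{itemize}
Also, $bg$ and $cg$ are losing, by the small set rule applied to $a$. So $U$ rejects every set in the following list.
\[
\begin{array}{c|cccccccc}
\text{set}&bg&cg&def&ghi&beh&bei&cfi&abdh\\\hline
\text{copies}&1&5&5&3&2&2&4&4
\end{array}
\]
These $26$ sets cover $a$ four times and every other cell nine times. Hence $26(T_U+1)\le27T_U$, that is, $T_U\ge26$.
\end{proof}

\subsection{Negative examples with two full maximin shares}

\begin{proof}[Proof of Proposition~\ref{pro:MMM}]
We use the three partitions of the example in~\cite{FST21}, with new values, and perturb a common base valuation as in~\cite{KPW18}. Agent $R$ has the rows, $C$ has the columns, and $U$ has $fh$, $bdi$, $aceg$. Let
\[
w=\mat{9&10&15\\18&3&13\\7&21&6},\qquad
\delta^C=\mat{0&1&1\\0&-2&1\\0&1&-2},\qquad
\delta^U=\mat{0&1&1\\1&-2&0\\1&0&-2}.
\]
All nine bundles have weight $34$ under $w$. For $Z\in\{C,U\}$, the valuation is $5w+\delta^Z$ for goods, and the cost function is $5w-\delta^Z$ for chores. Since $\delta^Z$ sums to zero on each bundle of $Z$, her MMS is $170$. For $R$ take
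\[
v^R=\mat{9&9&13\\17&1&13\\7&20&4},\qquad
\mathrm{cost}^R=\mat{9&12&17\\19&5&14\\8&22&8},
\]
with MMS $31$ and $38$ respectively. By integrality, it suffices to show that no allocation gives all agents their full MMS. Suppose that one does.

We have $|\delta^Z(S)|\le4$ for every $S$. So $C$ and $U$ each get weight at least $34$ for goods, and at most $34$ for chores. Going through the items from heaviest to lightest shows that the sets of weight exactly $34$ are the nine bundles, $degi$ and $bcei$. Agent $Z$ accepts such a set if and only if $\delta^Z$ is nonnegative on it. Among these eleven sets, therefore,
\[
C\text{ accepts } abc,\ adg,\ fh,\ beh,\ cfi;\qquad U\text{ accepts } abc,\ adg,\ fh,\ bdi,\ aceg .
\]
If both get weight $34$, their disjoint choices leave $R$ with one of $degi$, $bcei$, $aceg$, $bdi$, $cfi$, $beh$. Each of these has value at most $30$, and cost at least $39$, for $R$. So her bundle $S$ has weight at most $33$ for goods, and at least $35$ for chores.

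\emph{Goods.} The difference $w-v^R$ is $0$ on $a,f,g$, is $1$ on $b,d,h$, and is $2$ on $c,e,i$. Its sum over $S$ is at most $w(S)-31\le2$. Hence $S\setminus afg$ is one of $\emptyset,b,d,h,bd,bh,dh,c,e,i$. The subsets of $afg$ have weights $0,7,9,13,16,20,22,29$, and the only combination that meets the requirement is $S=abf$. The other six items have total weight $70$. All of their weights except that of $g$ are multiples of $3$, so no subset has weight $35$. Hence $C$ or $U$ gets weight $34$. But each accepted set of weight $34$ meets $abf$, a contradiction.

\emph{Chores.} The difference $\mathrm{cost}^R-w$ is $0$ on $a$, is $1$ on $d,f,g,h$, and is $2$ on $b,c,e,i$. Its sum over $S$ is at most $38-w(S)\le3$. Since $w(S)\ge35$, the set $S\setminus a$ has at least two items. If it consists of two of $d,f,g,h$, then $w(S)\in\{35,36\}$, so $w(S\setminus a)\in\{26,27,35,36\}$. But such pairs have weights $20,25,28,31,34,39$. Otherwise the sum of differences is $3$, so $w(S)=35$ and $w(S\setminus a)\in\{26,35\}$. Any three of $d,f,g,h$ weigh at least $38$, and no number from $18,13,7,21$ adds to one from $10,15,3,6$ to give $26$ or $35$. This is again a contradiction.
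\end{proof}

\subsection{Analysis of atomic exhaustive search}
\label{sec:atomicproof}

Now $U$ is an owner too, and everything proved so far about failure of the search still applies. By~\eqref{eq:ratio}, Theorem~\ref{thm:MMM} follows once we show that failure implies $T_U\ge16$ for goods and $T_U\ge18$ for chores. We write $T=T_U$, and use the values or costs of $U$ throughout. An atom is \emph{small} if its value or cost is less than $3$, and \emph{large} otherwise. Applying the small set rule one atom at a time, we see that adding or deleting any number of small atoms within $P_0\cup P_j$ preserves the label, for $P\in\{R,C\}$.

\begin{proof}[Proof of Theorem~\ref{thm:MMM} for goods]
Suppose that $T<16$, and let $P\in\{R,C\}$. For $k=1,2$, the set $P_0\setminus U_k$ is a $U$-set that $P$ values at most at her share, so it is losing. It is also a $P$-set, and $P_0$ is winning. Hence $v(P_0\cap U_k)\ge3$. By Lemma~\ref{lem:goods}, a least valuable cell in the table of $U$ against $P$ lies in $P_0$ and is worth less than $2$. So this cell is $P_0\cap U_0$, and all its atoms are small.

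Let $\sigma_P$ be the total value of the small atoms in $P_0$. Adding these atoms to $P_1$ or to $P_2$ gives a losing set. Therefore
\begin{equation}
\label{eq:sigma}
v(P_0)\ge T+2+2\sigma_P,\qquad v(P_0\cap U_0)\le\sigma_P .
\end{equation}
Let $N=\items\setminus(R_0\cup C_0\cup U_0)$ and $\nu=v(N)$. Since $R_0\cap C_0=a$,
\[
3T\ \ge\ \bigl(v(R_0)+v(C_0)-a\bigr)+\bigl(T-\sigma_R-\sigma_C\bigr)+\nu ,
\]
and~\eqref{eq:sigma} gives $a\ge4+\sigma_R+\sigma_C+\nu$. By~\eqref{eq:U} we have $a<6$. Thus $\nu<2$, and all atoms of $N$ are small.

In the list~\eqref{eq:ten}, add $N\cap C_1$ to $abg$ and to one copy of $ad$. Add $N\cap C_2$ to $acg$ and to the other copy of $ad$. The ten sets are still losing, so~\eqref{eq:U} improves to
\[
T\ge10+a+2\nu\ge14+\sigma_R+\sigma_C+3\nu .
\]
Since $T<16$, some $P\in\{R,C\}$ has $\sigma_P+\nu<1$. Let $Q$ be the other one of $R,C$.

In the table of $U$ against $Q$, consider the four cells opposite to the least valuable cell $Q_0\cap U_0$. Each is worth at least $1$ by Lemma~\ref{lem:compare}. Each lies in $P_0\cup N$, whose small atoms are worth less than $1$ in total. So each contains a large atom. By Lemma~\ref{lem:compare}, each diagonal pair is then worth at least $3+5$, and the four cells are worth at least $16$. By~\eqref{eq:block} and~\eqref{eq:sigma} they are worth at most $T-2$. This contradicts $T<16$.
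\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MMM} for chores]
Suppose that $T<18$. Apply Lemma~\ref{lem:chores}(iii) to the table of $U$ against $P=C$, so that $p_1\cup p_2\cup p_3=adg$. We have
\[
p_1<\tfrac43,\qquad x_1\ge3+2\alpha_1\ge5,\qquad p_2,p_3\ge x_1+1,\qquad T\ge p_2+p_3+\alpha .
\]
We claim that $p_2$ contains at most one large atom. Otherwise split it into two parts $u,u'$ with costs $u\ge u'\ge3$. Let $S$ and $S'$ be the $P$-sets obtained from the losing set $P_1$ by replacing $x_1$ with $u$ and with $u'$, respectively. There are three cases.
\begin{itemize}
\item $S'$ is losing. Then $u'\ge x_1+1-\alpha_1$, so
\[
T\ge2(x_1+1-\alpha_1)+(x_1+1)+(\alpha_1+1)=3x_1+4-\alpha_1\ge18 .
\]
\item $S$ is winning. Then $x_1\ge u+3\ge\frac12(x_1+1)+3$, so $x_1\ge7$ and $T\ge8+8+2=18$.
\item $S'$ is winning and $S$ is losing. Then $x_1\ge u'+3\ge6$ and $u\ge u'+3\ge6$, so $T\ge9+7+2=18$.
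\end{itemize}
This proves the claim. The same holds for $p_3$, and $p_1$ contains no large atom. So $adg$ contains at most two large atoms.

Deleting $d$ from $def$, or $g$ from $ghi$, turns a losing $R$-set into a winning one. Hence each of $d$ and $g$ contains a large atom. Let $g'$ be the one in $g$. All other atoms of $ag$ are small, so $b\cup g'$ and $c\cup g'$ are losing, just as $abg$ and $acg$ are.

The set $W=adg\setminus g'$ contains $p_2$ or $p_3$, so it costs at least $6$. The complement of $b\cup g'$ in $C_0\cup C_1$ is $W\cup e\cup h$, which is therefore winning. Comparing it with $beh$ gives $b\ge9$. Comparing $c\cup g'$ with $abc$ then gives $g'\ge12$. So $adg=W\cup g'$ costs at least $18$. But $adg$ is winning and costs at most $T-2$, a contradiction.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AMNS17}
G.~Amanatidis, E.~Markakis, A.~Nikzad and A.~Saberi.
Approximation algorithms for computing maximin share allocations.
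\emph{ACM Transactions on Algorithms}, 13(4):52:1--52:28, 2017.

\bibitem{B11}
E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes.
\emph{Journal of Political Economy}, 119(6):1061--1103, 2011.

\bibitem{FN22}
U.~Feige and A.~Norkin.
Improved maximin fair allocation of indivisible items to three agents.
arXiv:2205.05363, 2022.

\bibitem{FST21}
U.~Feige, A.~Sapir and L.~Tauber.
A tight negative example for MMS fair allocations.
In \emph{Web and Internet Economics (WINE 2021)}, pages 355--372.

\bibitem{GM19}
L.~Gourv\`es and J.~Monnot.
On maximin share allocations in matroids.
\emph{Theoretical Computer Science}, 754:50--64, 2019.

\bibitem{KPW18}
D.~Kurokawa, A.~D. Procaccia and J.~Wang.
Fair enough: Guaranteeing approximate maximin shares.
\emph{Journal of the ACM}, 65(2):8:1--8:27, 2018.

\bibitem{LZH26}
S.~Li, X.~Zhang and K.~He.
Tight maximin share guarantees for three agents.
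arXiv:2612.32199, 2026.

\bibitem{QWZZ26}
J.~Qiu, X.~Wu, C.~Zhang and S.~Zhou.
All-but-one MMS allocation for chores.
In \emph{Proceedings of the ACM Web Conference 2026}, pages 157--168.

\bibitem{Z26}
C.~Zhao.
LoopGT: A discovery loop for game theory research.
arXiv:2612.20956, 2026.

\end{thebibliography}

\end{document}
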